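\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\PsReg}{PsReg}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\divi}{div}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Kb}{\overline K}
\newcommand{\rat}{\dashrightarrow}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
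\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{Question}{Question}

\title[Regularisable generators in low dimension]{Regularisable generators for groups of birational maps of surfaces and complex threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a rationally connected complex threefold whose group of birational self-maps is not generated by pseudo-regularisable maps, and surfaces with the same property over every number field. So even the weak form of Cheltsov's conjecture on regularisable generators fails in the smallest dimensions where it could. In both cases the quotient by the pseudo-regularisable maps is computed. It is a finite group, given by a Mordell--Weil group modulo $2$, and the motivic invariant of Lin and Shinder does not detect it.

In the opposite direction, we prove that the group of birational self-maps of a non-trivial Severi--Brauer surface over a perfect field is generated by regularisable maps. This answers a question of Blanc, Schneider and Yasinsky.
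\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Regularisable generators}
By the Noether--Castelnuovo theorem, $\Bir_\CC(\PP^2)$ is generated by linear maps and one quadratic involution. Each of these is an automorphism of some rational surface. In 2004, I.~Cheltsov conjectured that all groups of birational maps have generators of this kind \cite[Conjecture 1.12]{Cheltsov}.

Let $X$ be a variety over a perfect field $K$. An element of $\Bir_K(X)$ is \emph{regularisable} if it is birationally conjugate over $K$ to an automorphism of a smooth projective variety. It is \emph{pseudo-regularisable} if it is birationally conjugate over $K$ to a self-map of some variety, not necessarily projective, that is an isomorphism in codimension one. These two classes of elements generate normal subgroups
\[
\Reg_K(X)\subseteq\PsReg_K(X)\subseteq\Bir_K(X).
\]
The second one contains all elements of finite order and all automorphisms of open subsets of $X$. It is the whole group if $X$ has a terminal minimal model.

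H.-Y.~Lin and E.~Shinder disproved the conjecture by showing that $\PsReg_K(\PP^n)\ne\Bir_K(\PP^n)$ for $n\geqslant4$ and $K=\CC$, and for $n=3$ and $K$ a number field, among other cases \cite[Theorem 1.2]{LS}. Their obstruction, the motivic invariant, vanishes on the birational self-maps of surfaces over perfect fields \cite{LSZ} and of rationally connected complex threefolds \cite{LS}. This leaves two questions. \emph{Do pseudo-regularisable maps generate in these dimensions? Is the motivic invariant the only obstruction?} Our first result answers both in the negative.

\begin{maintheorem}\label{thmA}
There is a smooth projective rationally connected complex threefold $X$ such that
\[
\Bir_\CC(X)/\PsReg_\CC(X)\simeq(\ZZ/2\ZZ)^8 .
\]
In particular, $\Bir_\CC(X)$ is not generated by pseudo-regularisable maps, although the motivic invariant vanishes on it.
\end{maintheorem}

Over non-closed fields this already happens in dimension two.

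\begin{maintheorem}\label{thmB}
Let $K$ be a number field and let $E$ be an elliptic curve over $K$ of rank $r$. There is a smooth projective surface $S$ over $K$, geometrically ruled over $E$, such that
\[
\Bir_K(S)/\PsReg_K(S)\simeq(\ZZ/2\ZZ)^r .
\]
In particular, over every number field there is a surface whose group of birational self-maps is not generated by pseudo-regularisable maps.
\end{maintheorem}

The dimensions in Theorems~\ref{thmA} and~\ref{thmB} cannot be lowered (Remark~\ref{rem:optimal}). The threefold of Theorem~\ref{thmA} is not rational, and we do not settle the following case, recorded as open in \cite{LS2}.

\begin{Question}
Is $\Bir_\CC(\PP^3)$ generated by pseudo-regularisable maps?
\end{Question}

\subsection{Severi--Brauer surfaces}
Let $S$ be a Severi--Brauer surface without rational points. J.~Blanc, J.~Schneider and E.~Yasinsky proved that $\Bir_K(S)$ is not generated by involutions, and not even by elements of finite order if $S$ has a point of degree $6$. They asked whether it is always generated by regularisable elements \cite[\S3.4]{BSY}. In contrast with Theorem~\ref{thmB}, it is.

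\begin{maintheorem}\label{thmC}
Let $S$ be a non-trivial Severi--Brauer surface over a perfect field $K$. Then $\Bir_K(S)=\Reg_K(S)$.
\end{maintheorem}

The generators we use are the automorphisms of $S$ and of the opposite surface, together with translations on genus one fibrations.

The main theorem of \cite{BSY} provides, for $m\geqslant4$, a surjection $\Phi$ from $\Bir_\CC(\PP^m)$ to the free group $\mathcal F(\CC)$ on the set $\CC$. Theorem~\ref{thmC} shows that pseudo-regularisable maps account for the whole of this quotient.

\begin{maincorollary}\label{corD}
For each $m\geqslant4$, we have $\Phi(\PsReg_\CC(\PP^m))=\mathcal F(\CC)$. Hence the quotient of $\PsReg_\CC(\PP^m)$ by the subgroup generated by the elements of finite order surjects onto every group of cardinality at most $|\CC|$.
\end{maincorollary}

\subsection{Relation to other work}

\subsubsection{Motivic invariants}
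The invariant of \cite{LS,LS2} counts the exceptional divisors of a map and of its inverse by birational type. It is a homomorphism to a free abelian group that vanishes on $\PsReg_K(X)$. It is therefore zero whenever this subgroup has finite index, as it does in Theorems~\ref{thmA} and~\ref{thmB}. Our obstruction uses the \emph{positions} of the exceptional curves. They are fibres of a ruled surface over a genus one curve, and we add up their positions in the Jacobian.

\subsubsection{Counting exceptional divisors}
The use of the exceptional divisors of the iterates to obstruct the regularisation of a single map comes from \cite{BlancDeserti,CantatCornulier,LonjouUrech}; see also \cite{Kuznetsova} for the difference between the two notions of regularisation. Counting elementary transformations of conic bundles modulo $2$ is the idea behind the quotients constructed in \cite{BLZ}. Those quotients are generated by the images of maps acting trivially on the base, which are pseudo-regularisable, whereas ours vanish on all such maps. To pass from surfaces to threefolds we use Sarkisov's rigidity theorem \cite{Sarkisov1,Sarkisov2}.

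\subsubsection{Links on Severi--Brauer surfaces}
The proof of Theorem~\ref{thmC} starts from Weinstein's generators \cite{Weinstein} and the study of points of degree $3$ in \cite{BSY}. It combines them with two classical constructions: translations on rational elliptic surfaces (see \cite{CantatDolgachev}) and determinantal cubic surfaces (see \cite{Beauville}).

\section{Preliminaries on pseudo-regularisable maps}

Varieties are geometrically integral, and $\Kb$ denotes an algebraic closure of $K$.

\subsection{Exceptional divisors of iterates}
For a normal variety $X$, let $\mathcal D_X$ be the set of valuations of $K(X)$ given by the prime divisors of $X$. For $f\in\Bir_K(X)$, put
\[
\nu_X(f)=\#\{v\in\mathcal D_X\mid f(v)\notin\mathcal D_X\}.
\]
This is the number of prime divisors at whose generic point $f$ is not a local isomorphism. The following lemma is well known \cite{CantatCornulier,LonjouUrech}.

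\begin{lem}\label{lem:bounded}
If $f$ is pseudo-regularisable, then the sequence $\nu_X(f^k)$ is bounded.
\end{lem}

\begin{proof}
Let $Y$ be a model on which $f$ is an isomorphism in codimension one. Normalising, we may assume that $Y$ is normal. Then $f$ preserves $\mathcal D_Y$. The sets $\mathcal D_X\setminus\mathcal D_Y$ and $\mathcal D_Y\setminus\mathcal D_X$ are finite, because $X$ and $Y$ share a dense open subset. If $v\in\mathcal D_X$ and $f^k(v)\notin\mathcal D_X$, then either $v$ lies in the first of these sets or $f^k(v)$ lies in the second.
\end{proof}

\subsection{Maps that preserve a fibration}

\begin{lem}\label{lem:spread}
Let $\pi\colon X\to T$ be a dominant morphism of varieties over a field $k$ of characteristic zero, whose generic fibre $X_\eta$ is geometrically integral.
\begin{enumerate}
\item An element of $\Bir_{k(T)}(X_\eta)$ that is pseudo-regularisable over $k(T)$ is pseudo-regularisable as an element of $\Bir_k(X)$.
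\item Suppose that $X_\eta$ is a smooth projective curve. If $f\in\Bir_k(X)$ satisfies $\pi\circ f=h\circ\pi$, with $h\in\Aut_k(T)$ of finite order, then $f$ is pseudo-regularisable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The element gives an isomorphism between two open subsets of a model of $X_\eta$, with complements of codimension at least two. These data extend over a dense open subset of $T$, and after shrinking this subset the complements still have codimension at least two.

(2) The map $f$ induces an automorphism of the scheme $X_\eta$. So it restricts to an isomorphism $\pi^{-1}(U)\to\pi^{-1}(h(U))$ for some dense open subset $U\subseteq T$. Replacing $U$ by the intersection of the finitely many subsets $h^i(U)$, we get an automorphism of $\pi^{-1}(U)$.
\end{proof}

\begin{rem}\label{rem:optimal}
We have $\Bir_K(X)=\PsReg_K(X)$ for every curve, by passing to its smooth projective model. The same equality holds for every complex surface. For rational surfaces this is the Noether--Castelnuovo theorem, and for non-ruled surfaces it follows from the uniqueness of the minimal model. If $\Gamma$ is a smooth projective curve of positive genus, then $\Bir_\CC(\PP^1\times\Gamma)=\mathrm{PGL}_2(\CC(\Gamma))\rtimes\Aut(\Gamma)$, and Lemma~\ref{lem:spread}(2) applies to the first factor.
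\end{rem}

\section{Symmetric squares of genus one curves}\label{sec:sym}

In this section, $K$ is a field of characteristic zero and $C$ is a smooth projective curve of genus one over $K$. We denote its Jacobian by $E$ and its class by $\xi\in H^1(K,E)$. We study the ruled surface
\[
\pi\colon S=\Sym^2C\longrightarrow B=\Pic^2_{C/K},\qquad p+q\longmapsto[\mathcal O_C(p+q)].
\]
The base $B$ is an $E$-torsor of class $2\xi$. For $g\in E(K)$, we write $t_g$ for the translation of $B$ by $g$. Under the usual identification $\Pic^0(B_{\Kb})=E(\Kb)$, every divisor $D$ on $B_{\Kb}$ satisfies
\begin{equation}\label{eq:translate}
[t_g^*D-D]=-\deg(D)\,g .
\end{equation}

\subsection{The group of birational self-maps}
The surface $S_{\Kb}$ was described by Atiyah \cite{Atiyah}. For $p\in C(\Kb)$, the curve $C_p=\{p+x\mid x\in C\}$ is a section of $\pi$ with $C_p^2=1$. Since this number is odd,
\begin{equation}\label{eq:atiyah}
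S_{\Kb}=\PP(V)\quad\text{for a vector bundle $V$ on $B_{\Kb}$ of rank $2$ and degree $1$.}
\end{equation}
The natural map $\Pic^0(C_{\Kb})\to\Pic^0(S_{\Kb})$, which sends $[q-p]$ to $[C_q-C_p]$, is an isomorphism. So every divisor numerically equivalent to $C_p$ is linearly equivalent to $C_q$ for a unique point $q$.

\begin{lem}\label{lem:section}
If $C(K)\ne\varnothing$, then $\pi$ has a section over $K$. The converse holds if $B(K)\ne\varnothing$.
\end{lem}

\begin{proof}
A point $p\in C(K)$ gives the section $C_p$. Conversely, adding to a section a suitable multiple of a fibre over a $K$-point, we get a divisor over $K$ that is numerically equivalent to the curves $C_p$. The corresponding point $q$ is Galois invariant, by uniqueness.
\end{proof}

For each field extension $F/K$, there is an exact sequence
\[
0\longrightarrow\Pic(C_F)\longrightarrow\Pic_{C/K}(F)\xrightarrow{\ \ob\ }\Br(F).
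\]
For $M\in B(F)$, the fibre $\pi^{-1}(M)$ is the conic with Brauer class $\ob(M)$.

\begin{mydef}
We say that $C$ is \emph{admissible} if $\xi$ has order $8$ and $\ob(g)=0$ for every $g\in E(K)$.
\end{mydef}

If $C$ is admissible, then the class of $B$ has order $4$. By restriction and corestriction, the degree of every closed point of $B$ is then a multiple of $4$.

\begin{lem}\label{lem:sequence}
If $C$ is admissible, then every element of $\Bir_K(S)$ induces a translation of $B$, and the resulting homomorphism
\[
\theta\colon\Bir_K(S)\longrightarrow E(K)
\]
is surjective.
\end{lem}

\begin{proof}
The only rational curves on $S_{\Kb}$ are the fibres of $\pi$. Hence every birational self-map of $S$ induces an automorphism of $B$, and thus an automorphism $\zeta$ of the elliptic curve $E$ that fixes the class of $B$. If $\zeta\ne1$, then $\zeta-1$ divides $2$ or $3$ in the ring $\ZZ[\zeta]$. This is impossible, as the class of $B$ has order $4$. So the automorphism of $B$ is a translation.

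Let $g\in E(K)$ and let $M\in B(K(B))$ be the generic point. Since $\ob(M+g)=\ob(M)$, the conics $\pi^{-1}(M)$ and $\pi^{-1}(M+g)$ are isomorphic over $K(B)$. Such an isomorphism is a birational self-map of $S$ lying over $t_g$.
\end{proof}

\subsection{The parity obstruction}
The next proposition is the main step of the paper. It plays the odd degree of $V$ against the even degree of all closed points of $B$.

\begin{prop}\label{prop:parity}
Suppose that $C$ is admissible. Let $f\in\Bir_K(S)$ be such that $g=\theta(f)$ has infinite order and the sequence $\nu_S(f^k)$ is bounded. Then $g\in2E(K)$.
\end{prop}

\begin{proof}
Write $t=t_g$.

\emph{Step 1: the determinant divisor.}
Over $\Kb$, the map $f$ is given by an isomorphism $\varphi$ between the generic fibres of $V$ and $t^*V$, unique up to a scalar. Its determinant is a rational section of $t^*\det V\otimes(\det V)^{-1}$. Let $D$ be the divisor of this section on $B_{\Kb}$. By \eqref{eq:translate} and \eqref{eq:atiyah},
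\begin{equation}\label{eq:classD}
[D]=-g .
\end{equation}

We claim that, for each $\sigma\in\mathrm{Gal}(\Kb/K)$, there is $u\in\Kb(B)^*$ such that
\begin{equation}\label{eq:galois}
\sigma^*D-D=2\divi(u).
\end{equation}
Indeed, the $K$-structure of $S$ identifies $\PP(\sigma^*V)$ with $\PP(V)$. This identification comes from an isomorphism $\sigma^*V\simeq V\otimes L$, where $L$ is a line bundle. Comparing degrees gives $\deg L=0$, so $t^*L\otimes L^{-1}$ is trivial. As $f$ is defined over $K$, we have $\sigma^*\varphi=\varphi\otimes u$ for a rational section $u$ of this trivial bundle. Taking determinants gives \eqref{eq:galois}.

\emph{Step 2: parity along the orbits.}
Let $P\subseteq B(\Kb)$ be the finite set of points where $D$ has odd multiplicity. It is Galois invariant by \eqref{eq:galois}. We claim that $P$ meets each orbit of $t$ in an even number of points.

The iterate $f^k$ is given by $\varphi_k=(t^{k-1})^*\varphi\circ\dots\circ t^*\varphi\circ\varphi$, whose determinant divisor is $D_k=\sum_{i=0}^{k-1}(t^i)^*D$. The multiplicity of $D_k$ at a point $b$ has the same parity as
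\begin{equation}\label{eq:count}
\#\{i\mid0\leqslant i<k,\ t^i(b)\in P\}.
\end{equation}
If this number is odd, then $f^k$ contracts $\pi^{-1}(b)$. To see this, multiply $\varphi_k$ by a power of a local parameter, so that its matrix becomes regular and non-zero at $b$. The order of the determinant remains odd, so this matrix has rank one at $b$.

Suppose that some orbit $O$ meets $P$ in an odd number of points. The orbit is infinite, and $O\cap P$ is contained in a string of $c$ consecutive points of $O$, for some $c$. So \eqref{eq:count} is odd for at least $k-c$ points $b\in O$. All points of $O$ have the same degree $d$ over $K$, because $t$ is defined over $K$. Hence $\nu_S(f^k)\geqslant(k-c)/d$ for all $k$. This contradiction proves the claim.

\emph{Step 3: conclusion.}
Let $R$ be the set of points $b\in B(\Kb)$ such that $\#\{i\geqslant0\mid t^i(b)\in P\}$ is odd. It is finite by Step~2, and it is Galois invariant. We view it as a reduced divisor on $B$. Its degree is even, since all closed points of $B$ have even degree.

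A point $b$ lies in $P$ if and only if exactly one of $b$ and $t(b)$ lies in $R$. Therefore
\[
D=t^*R-R+2Z
\]
for a divisor $Z$ of degree zero on $B_{\Kb}$. The group of divisors has no torsion, so \eqref{eq:galois} gives $\sigma^*Z-Z=\divi(u)$. Thus the class $z=[Z]$ belongs to $E(K)$. Finally, \eqref{eq:translate} and \eqref{eq:classD} give
\[
g=\deg(R)\,g-2z\in2E(K).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:surface}
Let $C$ be an admissible curve over a field $K$ of characteristic zero, let $S=\Sym^2C$, and put $\Lambda=2E(K)+E(K)_{\mathrm{tors}}$. Then $\PsReg_K(S)=\theta^{-1}(\Lambda)$, and this group contains every $f$ for which $\nu_S(f^k)$ is bounded. In particular,
\[
\Bir_K(S)/\PsReg_K(S)\simeq E(K)/\Lambda .
\]
\end{thm}

\begin{proof}
If $\nu_S(f^k)$ is bounded, then $\theta(f)\in\Lambda$ by Proposition~\ref{prop:parity}. With Lemma~\ref{lem:bounded}, this gives $\PsReg_K(S)\subseteq\theta^{-1}(\Lambda)$.

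Conversely, let $\theta(f)=2h+e$, with $h\in E(K)$ and $e$ a torsion point. The translation of $C$ by $h$ induces an automorphism $a$ of $S$ with $\theta(a)=2h$. Then $\theta(a^{-1}f)=e$, so $a^{-1}f$ is pseudo-regularisable by Lemma~\ref{lem:spread}(2). Hence $f\in\PsReg_K(S)$. The last assertion follows from Lemma~\ref{lem:sequence}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By the Mordell--Weil theorem, $E(K)/\Lambda\simeq(\ZZ/2\ZZ)^r$. In view of Theorem~\ref{thm:surface}, it suffices to find an admissible curve with Jacobian $E$.

Let $\Sel\subseteq H^1(K,E[8])$ be the $8$-Selmer group. For a finite place $v$, let $\Sel^v$ be the group obtained by dropping the local condition at $v$. By Poitou--Tate duality (see \cite[Theorem 1.7.3]{Rubin}), the sequence
\[
\Sel^v\longrightarrow H^1(K_v,E)[8]\longrightarrow\mathrm{Hom}(\Sel,\QQ/\ZZ)
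\]
is exact. Here the middle group is dual to $E(K_v)/8E(K_v)$, and the second map is dual to the localisation $\Sel\to E(K_v)/8E(K_v)$.

As $\Sel$ is finite, there is a finite extension of $K$ over which all its elements vanish and all points of $E[8]$ are rational. Choose a place $v\nmid2$ that splits completely in this extension. Then the second map is zero, and the middle group is isomorphic to $(\ZZ/8\ZZ)^2$. We obtain a class $\xi\in H^1(K,E)$ of order $8$ that is trivial at every place other than $v$.

Let $C$ be the corresponding curve and let $g\in E(K)$. The class $\ob(g)\in\Br(K)$ vanishes at every place where $C$ has a local point, hence at all places except possibly $v$. By the reciprocity law and the Hasse principle for $\Br(K)$, it is zero. So $C$ is admissible.

For the last assertion of the theorem, take for $E$ the base change of an elliptic curve of positive rank over $\QQ$.
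\end{proof}

\section{A conic bundle over a Halphen surface}

We now take $K=\CC(\PP^1)$. We shall choose $C$ so that $B$ is the generic fibre of a rational surface, and so that a complex model of $\Sym^2C$ has no birational self-maps other than those defined over $K$. For $s\in\PP^1$, we denote by $K_s$ the completion of $K$ at $s$, and by $\mathcal O_s$ its valuation ring.

\subsection{The choice of the torsor}
Let $J\to\PP^1$ be the rational elliptic surface given by a general pencil of plane cubics, and let $E$ be its generic fibre. All fibres of $J$ are irreducible, its $j$-map is not constant, and $E(K)\simeq\ZZ^8$. We need the following facts from Ogg--Shafarevich theory.

\begin{prop}[{see \cite[Chapter V]{CossecDolgachev}}]\label{prop:OS}
With the above notation, the following hold.
\begin{enumerate}
\item The map $H^1(K,E)\to\bigoplus_sH^1(K_s,E)$ is an isomorphism. If $J_s$ is smooth, then $H^1(K_s,E)\simeq(\QQ/\ZZ)^2$.
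\item Suppose that an $E$-torsor has exactly one non-zero local invariant, of order $m$, at a point $s_0$ where $J$ has a smooth fibre. Then its relatively minimal model $Y\to\PP^1$ is a rational surface, called a Halphen surface of index $m$. The fibre over $s_0$ is $mF_0$, where $F_0\sim-K_Y$ is a smooth curve of genus one. The other fibres are isomorphic to those of $J$.
\end{enumerate}
\end{prop}

Choose $s_0$ with $J_{s_0}$ smooth, and a class $\xi_0\in H^1(K,E)$ of order $8$ supported at $s_0$. Let $Y$ be the Halphen surface of index $4$ attached to $2\xi_0$. Then choose a point $s_1\ne s_0$ such that:
\begin{enumerate}
\item[(a)] the fibre $F_1$ of $Y$ over $s_1$ is smooth and is not isomorphic to $F_0$;
\item[(b)] the only automorphism of $\PP^1$ that preserves the $j$-map and fixes $s_1$ is the identity.
\end{enumerate}
As the $j$-map is not constant, these conditions exclude finitely many points. Note that
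\begin{equation}\label{eq:4K}
4K_Y+F_1\sim0 .
\end{equation}

Let $\xi_1$ be a class of order $2$ supported at $s_1$, and let $C$ be the curve of class $\xi=\xi_0+\xi_1$. It is admissible, because $\Br(K)=0$ by Tsen's theorem. Since $2\xi=2\xi_0$, the curve $B=\Pic^2_{C/K}$ is the generic fibre of $Y\to\PP^1$. Thus the generic fibre of $S=\Sym^2C\to B$ is a conic over $K(B)=\CC(Y)$. Let $\alpha\in\Br(\CC(Y))$ be its class.

\begin{lem}\label{lem:ramification}
The ramification curve $\Delta\subseteq Y$ of $\alpha$ is $F_1$ or $F_0\cup F_1$. In particular, it is smooth and $|4K_Y+\Delta|\ne\varnothing$.
\end{lem}

\begin{proof}
As $S\to B$ is smooth, $\alpha$ is unramified along all horizontal curves of $Y$. If $s\ne s_0,s_1$, then $C(K_s)\ne\varnothing$, so $\alpha$ vanishes over $K_s(B)$ by Lemma~\ref{lem:section}. This field is contained in the completion of $\CC(Y)$ along the fibre over $s$. Hence $\alpha$ is unramified along that fibre.

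Suppose that $\alpha$ is unramified along $F_1$. By purity, its image in $\Br(K_{s_1}(B))$ then lies in the Brauer group of the regular two-dimensional scheme $Y\times_{\PP^1}\Spec\mathcal O_{s_1}$. By Artin's theorem \cite[Th\'eor\`eme 3.1]{Grothendieck}, this group is isomorphic to $\Br(F_1)=0$. So $S\to B$ has a section over $K_{s_1}$. Moreover, $B(K_{s_1})\ne\varnothing$ by Hensel's lemma. Lemma~\ref{lem:section} now gives $C(K_{s_1})\ne\varnothing$, contrary to the choice of $\xi_1$.

The last assertion follows from \eqref{eq:4K}.
\end{proof}

\subsection{Birational self-maps of the threefold}
A conic bundle $X\to Y$ is \emph{standard} if it is a flat morphism of relative Picard rank one between smooth projective varieties. We use two classical results, surveyed in \cite{Prokhorov}.

\begin{thm}[\cite{ArtinMumford,Sarkisov1,Sarkisov2}]\label{thm:sarkisov}
Let $Y$ be a smooth projective rational complex surface.
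\begin{enumerate}
\item A conic over $\CC(Y)$ whose Brauer class has smooth non-empty ramification curve $\Delta\subseteq Y$ is the generic fibre of a standard conic bundle $X\to Y$ with discriminant $\Delta$.
\item If $X\to Y$ is a standard conic bundle with discriminant $\Delta$, and $|4K_Y+\Delta|\ne\varnothing$, then every birational self-map of $X$ preserves the fibration, and so induces a birational self-map of $Y$.
\end{enumerate}
\end{thm}

Let $X\to Y$ be the standard conic bundle given by Theorem~\ref{thm:sarkisov}(1) for our conic. Then $\CC(X)=K(S)$, so $\Bir_K(S)$ is a subgroup of $\Bir_\CC(X)$.

\begin{prop}\label{prop:equal}
We have $\Bir_\CC(X)=\Bir_K(S)$.
\end{prop}

\begin{proof}
Let $f\in\Bir_\CC(X)$. By Lemma~\ref{lem:ramification} and Theorem~\ref{thm:sarkisov}(2), it induces a map $h\in\Bir_\CC(Y)$, and $h^*\alpha=\alpha$. The curve $F_1$ is not rational, so $h$ does not contract it. Its image is a component of $\Delta$ birational to $F_1$. By (a), this image is $F_1$.

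Take birational morphisms $p,q\colon Z\to Y$ from a smooth projective surface, with $h=q\circ p^{-1}$. The strict transforms of $F_1$ under $p$ and $q$ are the same curve $G$. Since $F_1$ is smooth, \eqref{eq:4K} shows that $4K_Z+G$ is linearly equivalent to an effective divisor whose support is the whole exceptional locus of $p$. The same holds for $q$. An effective exceptional divisor is the only member of its linear system, so $p$ and $q$ contract the same curves. Hence $h$ is an automorphism.

It follows that $h$ preserves the pencil $|F_1|$. The induced automorphism of $\PP^1$ preserves the $j$-map and fixes $s_1$, so it is trivial by (b). Thus $f$ acts trivially on $K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The threefold $X$ is a conic bundle over a rational surface, so it is rationally connected. We identify $\Bir_\CC(X)$ with $\Bir_K(S)$ by Proposition~\ref{prop:equal}. Lemma~\ref{lem:spread}(1) gives $\PsReg_K(S)\subseteq\PsReg_\CC(X)$.

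Conversely, let $f$ be pseudo-regularisable over $\CC$. Choose a normal threefold $X'\to\PP^1$ with generic fibre $S$. The curves of $S$ correspond to the horizontal prime divisors of $X'$, so $\nu_S(f^k)\leqslant\nu_{X'}(f^k)$. This is bounded by Lemma~\ref{lem:bounded}, and Theorem~\ref{thm:surface} gives $f\in\PsReg_K(S)$. By the same theorem,
\[
\Bir_\CC(X)/\PsReg_\CC(X)=\Bir_K(S)/\PsReg_K(S)\simeq E(K)/2E(K)\simeq(\ZZ/2\ZZ)^8 .
\]
The motivic invariant factors through this finite group and takes values in a free abelian group \cite{LS}, so it is zero.
\end{proof}

\section{Regularisable maps of Severi--Brauer surfaces}

From now on, $K$ is a perfect field and $S$ is a non-trivial Severi--Brauer surface over $K$. Thus $S$ is the variety of right ideals of dimension $3$ in a central division algebra $A$ of degree $3$. In particular, $K$ is infinite.

\subsection{Links and translations}
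We recall what is known about the Sarkisov links starting from $S$.

\begin{thm}[{\cite{Weinstein}, \cite[\S\S2.2, 2.3, 3.2]{BSY}}]\label{thm:weinstein}
The following hold.
\begin{enumerate}
\item The degree of every closed point of $S$ is a multiple of $3$. Two points of degree $3$ with isomorphic residue fields lie in the same orbit of $\Aut_K(S)$.
\item The blow-up of a point $p\in S$ of degree $3$ or $6$ is a del Pezzo surface. Contracting the three lines through two of the geometric points, or the six conics through five of them, gives a birational map $\chi_p\colon S\rat S^{\mathrm{op}}$, called a link. Here $S^{\mathrm{op}}$ is the Severi--Brauer surface of $A^{\mathrm{op}}$.
\item The group $\Bir_K(S)$ is generated by $\Aut_K(S)$ and the maps $\chi_q^{-1}\circ\beta\circ\chi_p$, where $\chi_p,\chi_q$ are links and $\beta\in\Aut_K(S^{\mathrm{op}})$.
\end{enumerate}
\end{thm}

For birational maps $\psi,\psi'$ from $S$ to Severi--Brauer surfaces, we write $\psi\approx\psi'$ if
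\[
\psi'=\beta\circ\psi\circ\rho\quad\text{for some isomorphism $\beta$ and some $\rho\in\Reg_K(S)$.}
\]
This is an equivalence relation. Our aim is to show that all links are equivalent.

Let $Y\subseteq\PP^3_K$ be a smooth cubic surface with a birational morphism $\sigma\colon Y\to S$. Geometrically, $\sigma$ is the blow-up of six points. Let $\sigma'\colon Y\to S'$ be the contraction of the six conics through five of them, and put $\psi_Y=\sigma'\circ\sigma^{-1}$. If the six points form a single closed point $p$, then $\psi_Y=\chi_p$.

\begin{mydef}
A line $\ell\subseteq\PP^3$ is \emph{good} for a smooth cubic surface $Y$ if, geometrically, it meets $Y$ in three distinct points lying on no line of $Y$, and some plane through $\ell$ cuts out a smooth curve on $Y$.
\end{mydef}

This is an open condition on $(Y,\ell)$, and a general line is good. If $\ell$ is good and defined over $K$, then $\sigma$ is an isomorphism near $\ell\cap Y$. By Theorem~\ref{thm:weinstein}(1), the image $\sigma(\ell\cap Y)$ is then a single point of degree $3$.

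\begin{prop}\label{prop:translation}
Let $\ell$ be a good line defined over $K$, and let $r=\sigma(\ell\cap Y)$. Then $\psi_Y\approx\chi_r$.
\end{prop}

\begin{proof}
Let $W\to Y$ be the blow-up of $\ell\cap Y$. The planes through $\ell$ define a fibration $W\to\PP^1$ whose generic fibre is a smooth curve of genus one. None of these planes contains a line of $Y$, as such a line would meet $\ell$. None is tangent to $Y$ at a point of $\ell$. So all fibres are geometrically integral, and every automorphism of the generic fibre extends to $W$.

Let $\pi\colon W\to S$ be the natural morphism. Then $\pi'=\psi_Y\circ\pi$ and $\pi''=\chi_r\circ\pi$ are also morphisms. In $\Pic(W_{\Kb})$, let $H,H',H''$ be the pull-backs of a line under $\pi,\pi',\pi''$. Let $E_6$ be the sum of the six exceptional curves of $\sigma$, let $E_3$ be the sum of the three exceptional curves over $r$, and let $F$ be a fibre. Then
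\[
F=3H-E_6-E_3,\qquad H'=5H-2E_6,\qquad H''=2H-E_3 .
\]
The class $a=H-E_3$ is Galois invariant and satisfies
\[
a\cdot F=0,\qquad H'=H''-3a+2F .
\]
So $a$ defines a rational point of the Jacobian of the generic fibre. Let $\tau\in\Aut_K(W)$ be the translation by this point.

Since $H''\cdot F=3$, the classes $\tau^*H''$ and $H''-3a$ agree on the generic fibre. All fibres being integral, we get $\tau^*H''=H'+mF$ for some $m\in\ZZ$. Taking self-intersections gives $1=1+6m$, so $\tau^*H''=H'$.

The morphisms $\pi''\circ\tau$ and $\pi'$ are therefore given by the same complete linear system. Thus $\pi'=\beta\circ\pi''\circ\tau$ for a unique isomorphism $\beta$ over $\Kb$, which is defined over $K$ by uniqueness. We obtain
\[
\psi_Y=\beta\circ\chi_r\circ(\pi\circ\tau\circ\pi^{-1}),
\]
and the last factor is regularisable.
\end{proof}

\subsection{Cubic surfaces given by the reduced norm}
To compare two links of degree $3$, we place their base points on the same cubic surface.

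\begin{prop}\label{prop:norm}
Let $r_1,r_2\in S$ be points of degree $3$, with residue fields $L_1,L_2$. There are a smooth cubic surface $Y\subseteq\PP^3_K$, a birational morphism $\sigma\colon Y\to S$, and good lines $\ell_1,\ell_2$ over $K$ such that $\ell_i\cap Y\simeq\Spec L_i$ for $i=1,2$.
\end{prop}

\begin{proof}
Let $N\subseteq\PP(A)=\PP^8_K$ be the cubic hypersurface $\Nrd=0$. Over $\Kb$, it is the variety of singular $3\times3$ matrices. The algebraic group $G=A^*\times A^*$ acts on $\PP(A)$ by left and right multiplication, and preserves $N$.

The lines that meet $N$ in three distinct points form a dense open subset $\Omega$ of the Grassmannian of lines. Geometrically, $\Omega$ is a single $G$-orbit. Indeed, such a pencil of matrices can be diagonalised, and then rescaled to the pencil of diagonal matrices of trace zero.

The field $L_i$ splits $A$ and has degree $3$, so it embeds in $A$. Choose a generator $a_i$ of $L_i$, and let $m_i\subseteq\PP(A)$ be the line spanned by $1$ and $a_i$. The polynomial $\Nrd(x-a_i)$ is the minimal polynomial of $a_i$. Hence $m_i\cap N\simeq\Spec L_i$, and $m_i\in\Omega(K)$.

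Let $\mathcal U\subseteq\Omega\times\Omega$ be the set of pairs of skew lines whose span meets $N$ in a smooth cubic surface for which both lines are good. It is open and $G$-invariant. It is non-empty by Bertini's theorem, because the singular locus of $N$ has codimension $4$ in $\PP^8$. As $\Omega$ is a single orbit, $\mathcal U$ meets $\{m_1\}\times\Omega$. So the pairs of invertible elements $(b,c)$ with $(m_1,b\,m_2\,c)\in\mathcal U$ form a non-empty open subset of the affine space $A\times A$. Since $K$ is infinite, we may choose such a pair over $K$.

Put $\ell_1=m_1$ and $\ell_2=b\,m_2\,c$. Let $\PP(U)$ be their span, and let $Y=N\cap\PP(U)$. It remains to define $\sigma$. As $Y$ is smooth, its geometric points are matrices of rank $2$. Sending $y$ to the right ideal $\{x\mid yx=0\}$ defines a $K$-morphism $\sigma\colon Y\to S$. Geometrically, it sends a matrix to its kernel. Each fibre is cut out in $\PP(U)=\PP^3$ by three linear equations, so it is a non-empty linear subspace. Therefore $\sigma$ is surjective and its generic fibre is a reduced point, that is, $\sigma$ is birational.
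\end{proof}

\subsection{Proofs of Theorem~\ref{thmC} and Corollary~\ref{corD}}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $r_1,r_2$ be points of degree $3$, and take $Y,\ell_1,\ell_2$ as in Proposition~\ref{prop:norm}. By Theorem~\ref{thm:weinstein}(1), an automorphism of $S$ sends $r_i$ to $\sigma(\ell_i\cap Y)$. Proposition~\ref{prop:translation} then gives $\chi_{r_1}\approx\psi_Y\approx\chi_{r_2}$.

Let $p$ be a point of degree $6$. Its blow-up is a smooth cubic surface, which has a good line over the infinite field $K$. By Proposition~\ref{prop:translation}, we have $\chi_p\approx\chi_r$ for some point $r$ of degree $3$. So all links are equivalent.

Consider now a generator $\chi_q^{-1}\circ\beta\circ\chi_p$ from Theorem~\ref{thm:weinstein}(3). Write $\chi_p=\beta'\circ\chi_q\circ\rho$, with $\beta'\in\Aut_K(S^{\mathrm{op}})$ and $\rho\in\Reg_K(S)$. The generator equals
\[
\bigl(\chi_q^{-1}\circ\beta\beta'\circ\chi_q\bigr)\circ\rho .
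\]
The first factor is conjugate to an automorphism of $S^{\mathrm{op}}$, so the generator lies in $\Reg_K(S)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
In \cite[\S6]{BSY}, the homomorphism $\Phi$ is constructed from a non-trivial Severi--Brauer surface $S$ over $K=\CC(t_1,\dots,t_{m-2})$ whose function field is rational over $\CC$. Thus $\Bir_K(S)\subseteq\Bir_\CC(\PP^m)$. The free generators of $\mathcal F(\CC)$ are the images of maps $\chi_q^{-1}\circ\chi_p$, with $p,q\in S$ of degree $6$. So $\Phi$ is already surjective on $\Bir_K(S)$. By Theorem~\ref{thmC} and Lemma~\ref{lem:spread}(1), this subgroup lies in $\PsReg_\CC(\PP^m)$. The second assertion follows, since a free group has no torsion.
\end{proof}

The surfaces of Theorem~\ref{thmB} are not geometrically rational. On the other hand, regularisable maps generate for Severi--Brauer surfaces, by Theorem~\ref{thmC}, and for the plane over any perfect field, by \cite{LamySchneider}. This suggests a last problem.

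\begin{Question}
Is $\Bir_K(S)=\PsReg_K(S)$ for every geometrically rational surface $S$ over a perfect field $K$?
\end{Question}

\end{document}
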